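\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\PDL}{\ensuremath{\mathsf{PDL}}}
\newcommand{\CPDL}{\ensuremath{\mathsf{CPDL}}}
\newcommand{\Voc}{\mathsf{Voc}}
\newcommand{\sat}{\Vdash}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbW}{\mathbb{W}}

\title{A Short Proof of Interpolation for Converse PDL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Converse \PDL{} is propositional dynamic logic with programs that may also be run backwards. Kloibhofer, Trucco Dalmas and Venema showed, by means of cyclic proofs, that it has Craig interpolation for propositional variables and atomic programs together. We give a short semantic proof of their theorem.

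The proof uses two textbook facts, filtration and Kleene's theorem, and no proof system. It consists of one truth lemma, for a finite model whose states are inseparable pairs. The same argument applies to \PDL.
\end{abstract}

\section{Introduction}

Propositional Dynamic Logic (\PDL), due to Fischer \& Ladner~\cite{FL}, is the modal logic whose modalities are regular expressions over atomic programs and tests. Converse \PDL{} (\CPDL) allows these programs to be executed in either direction.

A logic has the \emph{Craig Interpolation Property} if every valid implication $\phi\to\psi$ factors through a formula that uses only the symbols shared by $\phi$ and $\psi$. Iteration makes this property hard to establish for dynamic logics. It rules out compactness arguments, and the fixpoint equations that one reads off a cyclic proof have no evident solution inside the logic. For \PDL{} the problem was solved by Borzechowski et al.~\cite{BGH}, building on Borzechowski~\cite{B}, and for \CPDL{} by Kloibhofer, Trucco Dalmas \& Venema~\cite{KTV}.

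We reprove the theorem of~\cite{KTV} in full, by an elementary argument. Starting from a model that realises every satisfiable formula, we take one filtration for $\phi$ and one for $\psi$. The interpolant is a Boolean combination of shared formulas that separate states of the first filtration from states of the second. To see that it is correct, we turn the pairs that \emph{cannot} be separated into a model and prove a truth lemma for it.

The only difficulty is to find, in this model, a path witnessing a formula $\langle\alpha\rangle\xi$. Inseparability supplies single steps, but a path built step by step may never reach its goal. We therefore appeal to inseparability just once, for the whole path. The candidate paths in the first filtration are described by a finite automaton over the shared vocabulary, and by Kleene's theorem this automaton is a formula.

\smallskip\noindent
\textit{Related work.}
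The proofs in~\cite{BGH,KTV} are the only complete ones that we know of; see~\cite{BGH} for the history of other attempts. The proof in~\cite{KTV} introduces a cyclic calculus, establishes soundness and completeness for uniform split derivations through parity games, decomposes a derivation into clusters, and solves a system of equations for each cluster. We need no calculus, games or clusters, and converse requires no separate treatment.

We do retain Borzechowski's central idea~\cite{B,BGH}, which is to index the equations by one side of the problem only and to guard them with tests of interpolants. The automaton $\bbB$ of Section~\ref{s:correct} is a semantic counterpart of his construction, and of the quasi-proofs of~\cite{KTV}. Finite models of inseparable pairs go back to Smory\'nski's interpolation proof for G\"odel--L\"ob logic~\cite{S}. Related proofs for basic modal logic, by bisimulation products and by elimination of pairs of types, are surveyed in~\cite{BCI}. The use of automata as programs is due to Pratt~\cite{P} and Harel \& Sherman~\cite{HS}. Our contribution is the observation that in a model of inseparable pairs all the tests that Borzechowski's idea calls for are available from the start, so that no derivation is needed to produce them.

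\section{Converse PDL}

\subsection{Syntax}

Fix a set of propositional variables $p$ and a set of atomic programs $a$. The latter carries a fixed-point-free involution $a\mapsto\breve a$. \emph{Formulas} and \emph{programs} are generated by
\[
\phi ::= \top \mid p \mid \neg\phi \mid \phi\land\phi \mid \langle\alpha\rangle\phi,
\qquad
\alpha ::= a \mid \phi? \mid \alpha;\alpha \mid \alpha\cup\alpha \mid \alpha^{*}.
\]
The other connectives and the boxes are abbreviations, and the converse of a compound program is obtained by pushing the converse down to the atoms. The \emph{subformulas} of $\phi$ include those occurring inside tests. The \emph{vocabulary} $\Voc(e)$ of a formula or program $e$ consists of the variables and atomic programs occurring in $e$, together with the converses of these programs. This is the notion of vocabulary of~\cite{KTV}. Passing to the negation normal form used there does not change it.

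\subsection{Semantics}

A \emph{model} $\bbM=(M,R,V)$ has a set $M$ of states, a set $V(p)\subseteq M$ for each variable, and a relation $R_a\subseteq M\times M$ for each atomic program, such that $R_{\breve a}$ is the converse of $R_a$. The constructors ${;}$, $\cup$ and ${}^*$ are interpreted as composition, union and reflexive-transitive closure, and $R_{\tau?}=\{(x,x)\mid x\sat\tau\}$. We have $x\sat p$ iff $x\in V(p)$, and $x\sat\langle\alpha\rangle\xi$ iff $x R_\alpha x'$ for some $x'\sat\xi$. The Boolean clauses are as usual. We write $\phi\models\psi$ if, in every model, each state satisfying $\phi$ satisfies $\psi$.

\section{Automata and filtration}\label{s:tools}

This section states the two classical results that we use. For completeness, Appendix~\ref{app} derives both in the form given here.

\begin{definition}
An \emph{automaton} consists of a finite set of \emph{nodes}, some of which are \emph{final}, and finitely many \emph{transitions} $q\xrightarrow{\beta}r$ labelled by programs. Given a model, a \emph{run} from $(x_0,q_0)$ is a sequence $(x_0,q_0),\dots,(x_n,q_n)$ of state--node pairs, with $n\ge0$ and $q_n$ final, such that for each $i<n$ there is a transition $q_i\xrightarrow{\beta}q_{i+1}$ with $x_iR_\beta x_{i+1}$. We write $x\sat q$ if there is a run from $(x,q)$.
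\end{definition}

Clearly, a map between models that preserves $R_\beta$ for every label $\beta$ sends runs to runs. A node and a formula are \emph{equivalent} if they hold at the same states in every model.

\begin{proposition}[Kleene~\cite{K}]\label{p:kleene}
\begin{enumerate}
\item Each formula $\chi=\langle\alpha\rangle\xi$ is equivalent to a node of an automaton in which every label is an atomic program in $\Voc(\chi)$ or a test $\tau?$ of a proper subformula $\tau$ of $\chi$.
\item Each node of an automaton is equivalent to a formula that uses only the vocabulary of the labels.
\end{enumerate}
\end{proposition}

\begin{proposition}[Filtration~\cite{FL}]\label{p:filt}
For every model $\bbM$ and formula $\phi$ there are a finite model $\bbS$ and a map $f\colon\bbM\to\bbS$ such that, for all states $x,x'$ of $\bbM$:
\begin{description}
\item[(F1)] $xR_ax'$ implies $f(x)R_af(x')$, for every atomic program $a$;
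\item[(F2)] $x\sat\chi$ iff $f(x)\sat\chi$, for every subformula $\chi$ of $\phi$.
\end{description}
\end{proposition}

\section{Interpolation}

\begin{theorem}[Craig Interpolation~\cite{KTV}]\label{t:main}
Whenever $\phi\models\psi$ in \CPDL, some \CPDL-formula $\theta$ satisfies
\[
\Voc(\theta)\subseteq\Voc(\phi)\cap\Voc(\psi),\qquad \phi\models\theta,\qquad \theta\models\psi .
\]
\end{theorem}

Beth definability follows in the standard way.

\begin{corollary}[Beth Definability]
Suppose that $\phi(p)\land\phi(p')\models p\leftrightarrow p'$ for a fresh variable $p'$. Then $\phi(p)\models p\leftrightarrow\chi$ for some $\chi$ with $\Voc(\chi)\subseteq\Voc(\phi)\setminus\{p\}$.
\end{corollary}
\begin{proof}
Let $\chi$ interpolate between $\phi(p)\land p$ and $\phi(p')\to p'$, and then rename $p'$ to $p$. \qed
\end{proof}

For the proof of Theorem~\ref{t:main}, fix $\phi$ and $\psi$. Call a formula or program \emph{shared} if its vocabulary is contained in $\Voc(\phi)\cap\Voc(\psi)$.

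Choose one model for each satisfiable formula, and let $\bbM$ be the disjoint union of these models. Since disjoint unions preserve truth, an implication that holds throughout $\bbM$ is valid. By Proposition~\ref{p:filt} we may fix filtrations
\[
f\colon\bbM\to\bbS\ \text{ for }\phi
\qquad\text{and}\qquad
g\colon\bbM\to\bbT\ \text{ for }\psi .
\]
From now on $x$ and $y$ range over the set $M$ of states of $\bbM$, while $s$ and $t$ range over the finite state sets $S$ of $\bbS$ and $T$ of $\bbT$, respectively. The name of a state thus indicates the model in which $\sat$ and $R$ are read.

\begin{definition}
A \emph{separator} of a pair $(s,t)$ is a shared formula that is true at every state in $f^{-1}(s)$ and false at every state in $g^{-1}(t)$. Let $W\subseteq S\times T$ be the set of \emph{inseparable} pairs, those that have no separator. Choose a separator $\theta_{s,t}$ for each $(s,t)\notin W$, and put
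\[
\theta_s:=\bigwedge\{\theta_{s,t}\mid t\in T,\ (s,t)\notin W\},
\qquad
\theta:=\bigvee\{\theta_s\mid s\in S,\ s\sat\phi\}.
\]
\end{definition}

Here the empty conjunction is $\top$ and the empty disjunction is $\bot$. The formula $\theta$ will be the interpolant.

\begin{lemma}\label{l:sep}
\begin{enumerate}
\item $x\sat\theta_{f(x)}$ for every $x$.
\item If $y\sat\theta_s$, then $(s,g(y))\in W$.
\item If $(s,t)\in W$, then any shared formula that holds throughout $f^{-1}(s)$ holds at some $y$ with $g(y)=t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each conjunct of $\theta_s$ holds throughout $f^{-1}(s)$, which gives (1). If $(s,g(y))\notin W$, then the conjunct $\theta_{s,g(y)}$ of $\theta_s$ fails at $y$, which gives (2). A counterexample to (3) would be a separator of $(s,t)$. \qed
\end{proof}

\section{Correctness of the interpolant}\label{s:correct}

\subsection{The first two conditions: vocabulary and $\phi\models\theta$}

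The formula $\theta$ is shared, being a Boolean combination of separators. If $x\sat\phi$, then $f(x)\sat\phi$ by (F2), so $\theta_{f(x)}$ is a disjunct of $\theta$. This disjunct holds at $x$ by Lemma~\ref{l:sep}(1). Hence $\phi\to\theta$ holds throughout $\bbM$, and so $\phi\models\theta$.

\subsection{The third condition: $\theta\models\psi$}

We turn $W$ into a model $\bbW$, in which each coordinate constrains the symbols of its own formula:
\[
\begin{array}{lcl}
(s,t)\in V(p) &\ \text{iff}\ &
\bigl(p\in\Voc(\phi)\Rightarrow s\sat p\bigr)\text{ and }\bigl(p\in\Voc(\psi)\Rightarrow t\sat p\bigr),\\[1mm]
(s,t)\,R_a\,(s',t') &\ \text{iff}\ &
\bigl(a\in\Voc(\phi)\Rightarrow sR_as'\bigr)\text{ and }\bigl(a\in\Voc(\psi)\Rightarrow tR_at'\bigr).
\end{array}
\]
Vocabularies are closed under converse, so $R_{\breve a}$ is indeed the converse of $R_a$. By Lemma~\ref{l:sep}(1,2), setting $h(x):=(f(x),g(x))$ defines a map $h\colon M\to W$. By (F1) for $f$ and $g$, this map preserves every $R_a$.

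\begin{lemma}[Truth Lemma]\label{l:truth}
For all $(s,t)\in W$:
\begin{enumerate}
\item $(s,t)\sat\chi$ iff $s\sat\chi$, for every subformula $\chi$ of $\phi$;
\item $(s,t)\sat\chi$ iff $t\sat\chi$, for every subformula $\chi$ of $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shared formulas are closed under negation, so the definition of $\bbW$ is symmetric in $(\phi,f)$ and $(\psi,g)$. As we shall not use the assumption $\phi\models\psi$ here, it suffices to prove the first item. We proceed by induction on $\chi$. The Boolean cases are immediate.

\smallskip\noindent
\emph{Case $\chi=p$.} By the definition of $V$, we only need to show that $s\sat p$ implies $t\sat p$ when $p$ is shared. If $s\sat p$, then $p$ holds throughout $f^{-1}(s)$ by (F2). By Lemma~\ref{l:sep}(3) it holds at some $y$ with $g(y)=t$, and so $t\sat p$ by (F2) for $g$.

\smallskip\noindent
\emph{Case $\chi=\langle\alpha\rangle\xi$.} Take an automaton $\bbA$ with a node $q_\chi$ equivalent to $\chi$, as in Proposition~\ref{p:kleene}(1). For every label $\tau?$ of $\bbA$ the induction hypothesis gives
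\begin{equation}\label{e:test}
(s,t)\sat\tau\ \text{ iff }\ s\sat\tau,\qquad\text{for all }(s,t)\in W.
\end{equation}
All other labels are atomic programs in $\Voc(\phi)$. Hence the projection $W\to S$ preserves $R_\beta$ for every label $\beta$, and so it sends runs to runs. This shows that $(s,t)\sat\chi$ implies $s\sat\chi$.

We turn to the other direction. The map $h$ also preserves $R_\beta$ for every label $\beta$; for tests this follows from (F2) and~\eqref{e:test}. So for every node $q$ of $\bbA$,
\begin{equation}\label{e:h}
x\sat q\ \text{ implies }\ h(x)\sat q .
\end{equation}
Define an automaton $\bbB$ with a node $q^s$ for each node $q$ of $\bbA$ and each $s\in S$. Its transitions are
\[
\begin{array}{ll}
q^s\xrightarrow{\ \top?\ }r^s
&\quad\text{if }q\xrightarrow{\tau?}r\text{ in }\bbA\text{ and }s\sat\tau;\\[1mm]
q^s\xrightarrow{\ a;\,\theta_{s'}?\ }r^{s'}
&\quad\text{if }q\xrightarrow{a}r\text{ in }\bbA,\ a\text{ is shared, and }sR_as'.
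\end{array}
\]
The node $q^s$ is final iff $(s,t)\sat q$ for \emph{every} $t$ with $(s,t)\in W$. Note that all labels of $\bbB$ are shared.

\medskip\noindent
\textbf{Claim 1.} If $x\sat q$ and $s=f(x)$, then $x\sat q^{s}$.

\smallskip\noindent
We use induction on the length of a run of $\bbA$ from $(x,q)$. If $q$ is final, then so is $q^s$, and we are done. Otherwise the run begins with a transition $q\xrightarrow{\beta}r$ and a step $xR_\beta x'$, where $x'\sat r$. Put $s':=f(x')$. By the inner induction hypothesis, $x'\sat r^{s'}$.
\begin{itemize}
\item Suppose $\beta=\tau?$. Then $x'=x$, $s'=s$, and $s\sat\tau$ by (F2). The transition $q^s\xrightarrow{\top?}r^s$ gives $x\sat q^s$.
\item Suppose $\beta=a$ is shared. Then $sR_as'$ by (F1), and $x'\sat\theta_{s'}$ by Lemma~\ref{l:sep}(1). The transition $q^s\xrightarrow{a;\,\theta_{s'}?}r^{s'}$ gives $x\sat q^s$.
\item Suppose $\beta=a$ is not shared, so that $a\notin\Voc(\psi)$. Again $sR_as'$ by (F1), and now this implies $(s,t)\,R_a\,h(x')$ for every $t$ with $(s,t)\in W$. Since $h(x')\sat r$ by~\eqref{e:h}, all these pairs $(s,t)$ satisfy $q$. Thus $q^s$ is final, and $x\sat q^s$.
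\end{itemize}

\noindent
\textbf{Claim 2.} If $y\sat q^s$ and $(s,g(y))\in W$, then $(s,g(y))\sat q$.

\smallskip\noindent
We use induction on the length of a run of $\bbB$ from $(y,q^s)$. If $q^s$ is final, the claim holds by definition. Otherwise consider the first transition of the run.
\begin{itemize}
\item Suppose it is $q^s\xrightarrow{\top?}r^s$, arising from $q\xrightarrow{\tau?}r$ with $s\sat\tau$. Then $(s,g(y))$ satisfies $\tau$ by~\eqref{e:test}, and $r$ by the inner induction hypothesis. So it satisfies $q$.
\item Suppose it is $q^s\xrightarrow{a;\,\theta_{s'}?}r^{s'}$, arising from $q\xrightarrow{a}r$ with $sR_as'$. The run continues from some $(y',r^{s'})$ with $yR_ay'$ and $y'\sat\theta_{s'}$. The pair $(s',g(y'))$ lies in $W$ by Lemma~\ref{l:sep}(2), so it satisfies $r$ by the inner induction hypothesis. By (F1) we have $g(y)R_ag(y')$, and hence $(s,g(y))\,R_a\,(s',g(y'))$. So $(s,g(y))\sat q$.
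\end{itemize}

Now let $(s,t)\in W$ and $s\sat\chi$. By (F2) and Claim~1, the node $q_\chi^{s}$ holds throughout $f^{-1}(s)$. By Proposition~\ref{p:kleene}(2) this node is equivalent to a shared formula. Lemma~\ref{l:sep}(3) therefore yields a state $y\sat q_\chi^{s}$ with $g(y)=t$. Claim~2 gives $(s,t)\sat q_\chi$, that is, $(s,t)\sat\chi$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{t:main}]
It remains to show that $\theta\to\psi$ holds throughout $\bbM$. Let $y\sat\theta$, say $y\sat\theta_s$ with $s\sat\phi$. By Lemma~\ref{l:sep}(2) the pair $(s,g(y))$ is a state of $\bbW$. It satisfies $\phi$ by Lemma~\ref{l:truth}(1), and hence $\psi$, since $\phi\models\psi$. Then $g(y)\sat\psi$ by Lemma~\ref{l:truth}(2), and $y\sat\psi$ by (F2). \qed
\end{proof}

\section{Conclusions}

We have derived Craig interpolation for \CPDL{} from filtration and Kleene's theorem. Converse entered only when checking that $\bbM$, $\bbS$, $\bbT$ and $\bbW$ are models. If the involution is deleted from the definitions of syntax, vocabulary and model, the same text proves the interpolation theorem for \PDL{}~\cite{BGH}. The automaton $\bbB$ contains tests even when $\phi$ and $\psi$ do not. For \PDL{} this cannot be avoided, since Gattinger~\cite{G} has shown that its test-free fragment lacks interpolation.

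The approach of~\cite{KTV} also provides a complete calculus and a way to extract an interpolant from a derivation, which our argument does not. Nor have we addressed the question raised there about determinism and intersection. The model $\bbW$ need not be deterministic, and programs with intersection fall outside Proposition~\ref{p:kleene}.

\appendix

\section{Proofs for Section~\ref{s:tools}}\label{app}

Both arguments are standard.

\begin{proof}[of Proposition~\ref{p:kleene}]
Kleene's theorem says that regular expressions and nondeterministic finite automata over a finite alphabet define the same languages. A regular expression $\gamma$ whose letters are programs is itself a program, if we read the empty language as $\bot?$ and the empty word as $\top?$. By induction on $\gamma$, the relation $R_\gamma$ is the union of the composites $R_{\beta_1};\dots;R_{\beta_n}$ over the words $\beta_1\cdots\beta_n$ in the language of $\gamma$.

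For (1), regard $\alpha;\xi?$ as a regular expression whose letters are atomic programs and tests, and take the initial node of an automaton for its language. For (2), take $\langle\gamma\rangle\top$, where $\gamma$ is a regular expression for the sequences of labels that lead from the given node to a final one. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{p:filt}]
For each subformula $\langle\alpha\rangle\xi$ of $\phi$, fix an automaton as in Proposition~\ref{p:kleene}(1). Identify two states of $\bbM$ if they agree on all subformulas of $\phi$ and on all nodes of these automata. Let $f\colon M\to S$ be the quotient map, so that $S$ is finite. Interpret each $V(p)$ and $R_a$ in $\bbS$ as the $f$-image of its interpretation in $\bbM$. Images commute with converse, so $\bbS$ is a model, and (F1) holds.

We prove (F2) by induction on $\chi$. Variables and Boolean connectives are immediate, so let $\chi=\langle\alpha\rangle\xi$ and consider its automaton. For every label $\beta$, the relation $R_\beta$ of $\bbS$ is the $f$-image of that of $\bbM$; for tests this is the induction hypothesis. In particular, $x\sat q$ implies $f(x)\sat q$ for every node $q$.

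For the converse we use induction on the length of a run from $(f(x),q)$. If $q$ is final, then $x\sat q$. Otherwise the run begins with a transition $q\xrightarrow{\beta}r$ and continues from some $(f(y'),r)$, where $yR_\beta y'$ and $f(y)=f(x)$. Inductively $y'\sat r$, so $y\sat q$. Since $x$ and $y$ agree on $q$, we obtain $x\sat q$. Taking for $q$ the node equivalent to $\chi$ gives (F2). \qed
\end{proof}

\end{document}
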